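\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\NP}{\textup{NP}}
\newcommand{\coNP}{\textup{coNP}}
\tikzset{vertex/.style={circle,fill,inner sep=1.3pt},
         hollow/.style={circle,draw,fill=white,inner sep=1.3pt}}

\begin{document}
\title{\Large\bf Recognizing Clique-Perfect Graphs is coNP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{clique-perfect} if, in each of its induced subgraphs, the least number of nodes meeting all maximal cliques equals the greatest number of pairwise disjoint maximal cliques.
Whether these graphs can be recognized in polynomial time, as perfect graphs can, is a long-standing open question.
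We answer it in the negative, assuming $\textup{P} \neq \NP$, by studying complements of graphs in which no cycle has a chord.
Firstly, we characterize the clique-perfect graphs in this class by two families of forbidden induced subgraphs.
Secondly, we use this characterization to prove that recognizing clique-perfect graphs is \coNP-hard, and \coNP-complete within the class.
Hardness persists for complements of graphs with maximum degree three and arbitrarily large girth, and hence for claw-free graphs.
\end{abstract}

\section{Introduction}
\label{section:introduction}

\emph{Clique-perfect graphs} \cite{guruswami-2000} are defined by a min-max relation between covering and packing maximal cliques.
A \emph{clique-transversal} of a graph $G$ is a set of nodes that meets every inclusion-wise maximal clique of $G$.
A \emph{clique-independent set} is a family of pairwise disjoint maximal cliques.
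The least size $\tau_c(G)$ of a clique-transversal is an upper bound on the greatest size $\alpha_c(G)$ of a clique-independent set.
For bipartite graphs, the two numbers are equal by K\H{o}nig's theorem.
As with perfect graphs, a hereditary class is obtained by asking for equality in every induced subgraph:

\begin{definition}[\cite{guruswami-2000}]
\label{definition:clique-perfect}
A graph $G = (V,E)$ is called \emph{clique-perfect} if and only if
\begin{equation}
\tau_c(G[U]) = \alpha_c(G[U]) \qquad \text{for all } \emptyset \neq U \subseteq V \enspace .
\end{equation}
\end{definition}

Two questions have guided the work on this class \cite{bonomo-2008,bonomo-2009,bonomo-2014}: What are its minimal forbidden induced subgraphs, and can its members be recognized in polynomial time?
To our knowledge, both have been answered only for restricted inputs.

We settle the second question by proving that recognition is \coNP-hard (Theorem~\ref{theorem:hardness}).
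To this end, we answer the first question for the complements of \emph{chordless} graphs, i.e.~of graphs in which no cycle has a chord (Theorem~\ref{theorem:characterization}).
The obstructions in this class are complements of cycles and complements of odd cycles with a leaf at every node; see Figure~\ref{figure:examples}.
We then show that an obstruction of the second kind can be made to encode a satisfying assignment of a propositional formula, in a graph that has no other obstructions.

\begin{figure}[t]
\centering
\begin{tikzpicture}\small
\begin{scope}
\foreach \i/\c in {0/0,1/1,2/2,3/0,4/1,5/2}{
  \node[vertex] at (60*\i:0.8) {};
  \node at (60*\i:1.08) {$\c$};
  \draw (60*\i:0.8) -- (60*\i+60:0.8);}
\node at (0,-1.55) {$\tau_c = 3,\ \alpha_c = 3$};
\end{scope}
\begin{scope}[xshift=4cm]
\foreach \i in {0,...,7}{
  \node[vertex] at (45*\i:0.9) {};
  \draw (45*\i:0.9) -- (45*\i+45:0.9);}
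\node at (0,-1.55) {$\tau_c = 3,\ \alpha_c = 2$};
\end{scope}
\begin{scope}[xshift=8cm]
\foreach \i in {0,...,8}{
  \draw (40*\i:1.1) -- (40*\i:0.7) -- (40*\i+40:0.7);
  \node[vertex] at (40*\i:0.7) {};
  \node[hollow] at (40*\i:1.1) {};}
\node at (0,-1.55) {$\tau_c = 2,\ \alpha_c = 1$};
\end{scope}
\end{tikzpicture}
\caption{Three chordless graphs, each with the values of $\tau_c$ and $\alpha_c$ for its \emph{complement}.
On the left, the labels indicate three disjoint maximal cliques of the complement.
The cycle in the middle violates Condition~\ref{condition:cycle} of Theorem~\ref{theorem:characterization}.
The odd corona on the right violates Condition~\ref{condition:corona}.}
\label{figure:examples}
\end{figure}

\section{Related Work}
\label{section:related-work}

The term clique-perfect is due to Guruswami and Pandu Rangan \cite{guruswami-2000}.
The class contains all balanced graphs, by a theorem of Berge and Las Vergnas \cite{berge-1970}, and all comparability graphs \cite{balachandran-1996}.
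It is not a subclass of the perfect graphs: The complement of a cycle of length at least five is clique-perfect precisely when this length is a multiple of three; see \cite{duran-2002,bonomo-2006}.
Forbidden induced subgraph characterizations are known for chordal graphs \cite{lehel-1986}, for line graphs and claw-free hereditary clique-Helly graphs \cite{bonomo-2008}, for diamond-free graphs and Helly circular-arc graphs \cite{bonomo-2009}, and for further classes.
These results and the recognition algorithms derived from them are surveyed in \cite{bonomo-2014}.
Closest to Theorem~\ref{theorem:characterization} is the characterization for complements of line graphs by Bonomo, Dur\'an, Safe and Wagler \cite{bonomo-2015}.
It excludes the same cycles as ours but only the smallest odd corona, and it leads to a polynomial-time algorithm.

Among related classes, perfect graphs can be recognized in polynomial time \cite{chudnovsky-2005}, whereas recognition is \NP-hard for coordinated graphs \cite{soulignac-2009} and \coNP-complete for CIS graphs \cite{tao-2026}.
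It is also \NP-hard to compute $\tau_c$ or $\alpha_c$ \cite{chang-1993}, and to detect certain induced subgraphs such as suns \cite{hoang-2010} or holes through two given nodes \cite{bienstock-1991}.
Results of the last two kinds do not carry over to our problem, for which a reduction must establish $\tau_c = \alpha_c$ in \emph{all} induced subgraphs of the graphs built from unsatisfiable formulas.

We take the idea of our reduction from Naumann, Irmai, Zhao and Andres \cite{naumann-2024}.
They relate facets of lifted multicut polytopes to paths for which no edge of a prescribed set $\delta$ is a chord.
They encode \textsc{3-sat} by leading such a path through one layer per clause and one layer per variable, with $\delta$ joining contradictory choices.
An earlier hardness result for paths that avoid forbidden pairs is due to Gabow, Maheshwari and Osterweil \cite{gabow-1976}.
Our Lemma~\ref{lemma:free-cycle} is the construction of \cite{naumann-2024}, closed to an odd ring and thinned to degree three.
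What is new is its connection to clique-perfection (Lemma~\ref{lemma:translation}), in which an element of $\delta$ can destroy an obstruction but can never be traversed by one.

Our proof of Theorem~\ref{theorem:characterization} draws on domination theory.
Lemma~\ref{lemma:two} can be derived from the structural domination theorem of Bacs\'o \cite{bacso-2009} and Tuza \cite{tuza-2008}; see also Schaudt \cite{schaudt-2011,schaudt-2015}.
We include a short direct proof and do not claim the statement as new.
The partitions in Lemma~\ref{lemma:three} are known as fall colorings \cite{dunbar-2000}.
We obtain them by the standard device of coloring a depth-first search tree by depth (cf.~\cite{tuza-1992}) and by an argument about nodes of degree two that goes back to Dirac \cite{dirac-1967} and Plummer \cite{plummer-1968}.

\section{Preliminaries}
\label{section:preliminaries}

All graphs are finite, simple and non-empty.
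Let $H$ be a graph with node set $V$, and let $\overline{H}$ denote its complement.
We write $N(v)$ for the set of neighbors of a node $v$ and call $v$ a \emph{leaf} if $|N(v)| = 1$.
A \emph{chord} of a cycle is an edge that joins two nodes of the cycle but does not belong to it.
The \emph{girth} of $H$ is the least length of a cycle.
A \emph{cut-node} is a node whose removal increases the number of components, and a \emph{block} is a maximal connected subgraph that has no cut-node of its own.
The \emph{corona} of a cycle is obtained by attaching one new leaf to each node of the cycle.
We call it an \emph{odd corona} if the cycle has odd length, where length three is allowed.

It is convenient to work in the complement throughout.
We let $\tau(H)$ denote the least size of a node set that meets all maximal stable sets of $H$, and $\nu(H)$ the greatest number of pairwise disjoint maximal stable sets of $H$.
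Then $\tau(H) = \tau_c(\overline{H})$ and $\nu(H) = \alpha_c(\overline{H})$.
Hence, $\overline{H}$ is clique-perfect if and only if $\tau$ and $\nu$ agree on every induced subgraph of $H$.
We use the following elementary facts repeatedly.

\begin{lemma}
\label{lemma:transversal}
For any graph $H$ with node set $V$:
\begin{enumerate}
\item[(i)] A set $T \subseteq V$ is disjoint from some maximal stable set if and only if there is a stable set $I$ in which every node of $T$ has a neighbor.
\item[(ii)] For any $v \in V$, we have $1 \leq \nu(H) \leq \tau(H) \leq 1 + |N(v)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
A maximal stable set disjoint from $T$ can serve as $I$.
Conversely, any maximal stable set containing $I$ is disjoint from $T$.
This proves (i).
In (ii), the first two inequalities are immediate, and the third holds because every maximal stable set contains $v$ or a neighbor of $v$.
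\end{proof}

\section{Complements of Chordless Graphs}
\label{section:characterization}

This section determines which complements of chordless graphs are clique-perfect.
Both conditions of the theorem are illustrated in Figure~\ref{figure:examples}.

\begin{theorem}
\label{theorem:characterization}
For any chordless graph $H$, the graph $\overline{H}$ is clique-perfect if and only if $H$ satisfies both of these conditions:
\begin{enumerate}
\item The length of every cycle is four or a multiple of three.
\label{condition:cycle}
\item No induced subgraph is an odd corona.
\label{condition:corona}
\end{enumerate}
\end{theorem}

We prepare the proof by two lemmata that provide two and three disjoint maximal stable sets, respectively.
The first of them holds for arbitrary graphs.

\begin{lemma}
\label{lemma:two}
For any graph $H$ with no isolated node and no induced odd corona, we have $\nu(H) \geq 2$.
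\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:two}]
In a first step, we show by induction on the number of nodes that there is a node set $D$ such that
\begin{equation}
\label{eq:dominating}
H[D] \text{ is bipartite, and every node of } H \text{ has a neighbor in } D \enspace .
\end{equation}
Let $D_0$ be the set of nodes adjacent to a leaf of $H$.
There is no odd cycle with all nodes in $D_0$.
Otherwise, a shortest such cycle would be induced and, together with one adjacent leaf for each of its nodes, would form an induced odd corona.
Thus, if every node has a neighbor in $D_0$, we can take $D = D_0$.

Otherwise, choose a node $u$ of least degree among those with no neighbor in $D_0$.
This node is not isolated, and it is not a leaf because the neighbor of a leaf belongs to $D_0$.
Fix any $w \in N(u)$, let $R = N(u) \setminus \{w\} \neq \emptyset$, and let $H' = H - R$.
An isolated node $z$ of $H'$ would satisfy $N(z) \subseteq R$ in $H$.
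It would thus have no neighbor in $D_0$ and a smaller degree than $u$, contrary to the choice of $u$.
Hence, the induction hypothesis applies to $H'$ and yields a set $D'$.
Let $D = D' \cup \{u\}$.
As $u$ is a leaf of $H'$, the graph $H[D] = H'[D]$ is bipartite.
Every node of $H'$ has a neighbor in $D'$, and every node of $R$ is adjacent to $u$.
This establishes \eqref{eq:dominating}.

In a second step, we partition $D$ into stable sets $A$ and $B$ and extend $A$ to a maximal stable set $A'$ of $H$.
Every node of $A'$ has a neighbor in $D$.
This neighbor is not in $A$, as $A'$ is stable, so it is in $B$.
By Lemma~\ref{lemma:transversal}\,(i), some maximal stable set is disjoint from $A'$.
\end{proof}

\begin{lemma}
\label{lemma:three}
For any chordless graph $H$ that satisfies Condition~\ref{condition:cycle} and $\tau(H) \geq 3$, we have $\nu(H) \geq 3$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:three}]
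By a \emph{coloring} of a graph, we mean a map from its nodes to $\mathbb{Z}_3$ that gives distinct colors to adjacent nodes.
We call a node \emph{saturated} if both colors other than its own occur among its neighbors.
If all nodes are saturated, the three color classes are disjoint maximal stable sets.
So it suffices to construct such a coloring of $H$.
We do this block by block, using the following claim, whose proof is in Appendix~\ref{section:appendix}.

\begin{claim}
\label{claim:block}
Any 2-connected chordless graph that satisfies Condition~\ref{condition:cycle} is complete bipartite or has a coloring in which all nodes are saturated.
\end{claim}

In a first step, we show that every block $B$ of $H$ has a coloring that saturates each node of $B$ that is not a cut-node of $H$.
By Lemma~\ref{lemma:transversal}\,(ii), all nodes of $H$ have degree at least two.
Thus, $B$ is either 2-connected or a single edge between two cut-nodes.
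For a single edge, any coloring will do.
By Claim~\ref{claim:block}, the only remaining case is that $B$ is complete bipartite, with sides $X$ and $Y$ of at least two nodes each.

Suppose that there are nodes $u \in X$ and $w \in Y$, neither of which is a cut-node of $H$.
Then $N(u) = Y$ and $N(w) = X$, so no stable set contains both a neighbor of $u$ and a neighbor of $w$.
By Lemma~\ref{lemma:transversal}\,(i), the set $\{u,w\}$ meets all maximal stable sets, contradicting $\tau(H) \geq 3$.
Therefore, one side, say $Y$, consists of cut-nodes only.
We give color $0$ to all of $X$ and use both of the colors $1$ and $2$ on $Y$.
This saturates all nodes of $X$, as required.

In a second step, we combine these colorings.
Order the blocks of each component of $H$ such that every block $B$ but the first has exactly one node $v$ in common with the union of the earlier blocks.
When $B$ is added, choose a neighbor $v_1$ of $v$ in an earlier block and a neighbor $v_2$ of $v$ in $B$.
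Permute the colors on $B$ such that $v$ keeps the color it already has and $v_2$ receives the color that differs from those of $v$ and $v_1$.
This saturates $v$, and permuting colors does not affect which nodes are saturated within $B$.
Every cut-node lies in at least two blocks and thus takes the role of $v$ at least once.
In the end, all nodes of $H$ are saturated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:characterization}]
We begin with necessity.
Suppose that $H$ has a cycle $Z$ whose length $n \geq 5$ is not a multiple of three.
As $H$ is chordless, $Z$ is an induced subgraph.
Every node of $Z$ belongs or is adjacent to any given maximal stable set of $Z$, so such a set has at least $\lceil n/3 \rceil > n/3$ elements.
Thus, $\nu(Z) \leq 2$.
Now identify the nodes of $Z$ with $\mathbb{Z}_n$ and consider any set $T$ of two nodes.
By symmetry, $T = \{0,i\}$ with $1 \leq i \leq n/2$.
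Let $I = \{-1,2\}$ if $i = 1$, and $I = \{1,i+1\}$ otherwise.
In either case, $I$ is stable and contains a neighbor of each node of $T$.
By Lemma~\ref{lemma:transversal}\,(i), we get $\tau(Z) \geq 3 > \nu(Z)$.

Suppose next that $H$ has an induced odd corona $K$.
For every node $v$ on the cycle of $K$, any maximal stable set of $K$ contains either $v$ or the leaf attached to $v$.
Two disjoint maximal stable sets would therefore cover the odd cycle, which is impossible.
Thus, $\nu(K) = 1$.
As every node of $K$ has a neighbor, Lemma~\ref{lemma:transversal}\,(i) gives $\tau(K) \geq 2$.
In both cases, $\overline{H}$ is not clique-perfect.

We turn to sufficiency.
Being chordless and satisfying Conditions~\ref{condition:cycle} and~\ref{condition:corona} are inherited by induced subgraphs, so it is enough to show $\nu(H) \geq \tau(H)$.
Let $v$ be an end of a longest path in $H$.
All neighbors of $v$ lie on this path.
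If there were three or more, the edge to the farthest would close a cycle with a chord.
Hence, $|N(v)| \leq 2$, and $\tau(H) \leq 3$ by Lemma~\ref{lemma:transversal}\,(ii).
This leaves three cases:
\begin{itemize}
\item If $\tau(H) = 1$, the assertion is trivial.
\item If $\tau(H) = 2$, then $H$ has no isolated node, by Lemma~\ref{lemma:transversal}\,(ii), and Lemma~\ref{lemma:two} gives $\nu(H) \geq 2$.
\item If $\tau(H) = 3$, then Lemma~\ref{lemma:three} gives $\nu(H) \geq 3$. \qedhere
\end{itemize}
\end{proof}

\section{coNP-Hardness of Deciding Clique-Perfection}
\label{section:hardness}

We now derive the hardness result from Theorem~\ref{theorem:characterization}.
Firstly, we construct graphs whose clique-perfection depends only on the existence of an odd cycle that avoids prescribed chords (Lemma~\ref{lemma:translation}).
Secondly, we adapt the reduction of \cite{naumann-2024} to show that the existence of such a cycle is \NP-hard to decide (Lemma~\ref{lemma:free-cycle}).
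The following notion links the two steps.

\begin{definition}
\label{definition:free}
A \emph{chord system} is a pair $(\Gamma,\delta)$ of a graph $\Gamma = (W,E)$ with minimum degree at least two and a set $\delta \subseteq \binom{W}{2} \setminus E$ of pairwise disjoint node pairs such that the graph $(W, E \cup \delta)$ has maximum degree at most three.
A cycle $(W_C,E_C)$ of $\Gamma$ is called \emph{$\delta$-free} if and only if $d \not\subseteq W_C$ for all $d \in \delta$.
\end{definition}

\begin{lemma}
\label{lemma:translation}
For any fixed integer $g \geq 3$ and any chord system $(\Gamma,\delta)$ with node set $W$, one can construct in polynomial time a chordless graph $H$ with $O(g|W|)$ nodes, maximum degree three and girth at least $g$ such that $\overline{H}$ is clique-perfect if and only if $\Gamma$ has no $\delta$-free odd cycle.
\end{lemma}

\begin{lemma}
\label{lemma:free-cycle}
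For any \textsc{3-sat} formula with $n$ variables and $m$ clauses, one can construct in polynomial time a chord system $(\Gamma,\delta)$ with $O(n+m)$ nodes such that $\Gamma$ has a $\delta$-free odd cycle if and only if the formula is satisfiable.
\end{lemma}

\begin{theorem}
\label{theorem:hardness}
Deciding whether a graph is clique-perfect is \coNP-hard.
For any fixed integer $g \geq 3$, the problem is \coNP-complete for complements of chordless graphs with maximum degree three and girth at least $g$.
\end{theorem}

\begin{corollary}
\label{corollary:consequences}
For any fixed graph $F$ whose complement contains a cycle, deciding clique-perfection is \coNP-hard for graphs with no induced subgraph isomorphic to $F$.
This includes claw-free graphs, $P_5$-free graphs and graphs with no stable set of size three.
Unless the exponential time hypothesis fails, clique-perfection of a graph with node set $V$ cannot be decided in time $2^{o(|V|)}$, even in these classes.
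\end{corollary}

We deduce the theorem and the corollary before proving the two lemmata.

\begin{proof}[Proof of Theorem~\ref{theorem:hardness}]
Applying Lemma~\ref{lemma:free-cycle} and then Lemma~\ref{lemma:translation} maps any \textsc{3-sat} formula to a graph $\overline{H}$ in the stated class that is clique-perfect if and only if the formula is unsatisfiable.
As \textsc{3-sat} is \NP-complete \cite{garey-1979}, this proves \coNP-hardness.
If the complement of a chordless graph is not clique-perfect, Theorem~\ref{theorem:characterization} provides a cycle or an induced odd corona as a certificate that can be checked in polynomial time.
Thus, the restricted problem is in \coNP.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:consequences}]
Choose $g$ greater than the number of nodes of $F$.
Then $H$ does not contain $\overline{F}$, so $\overline{H}$ has no induced copy of $F$.
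The complements of the three graphs named in the statement each contain a triangle.
Moreover, $H$ has $O(n+m)$ nodes, and the exponential time hypothesis implies that \textsc{3-sat} cannot be solved in time $2^{o(n+m)}$ \cite{impagliazzo-2001}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]\small
\begin{scope}
\node[vertex,label=below:$s_i$] (s) at (0,0) {};
\node[vertex,label=below:$t_i$] (t) at (3.2,0) {};
\node[vertex,label=above:$s_i'$] (sp) at (0.6,0.7) {};
\node[vertex,label=above:$t_i'$] (tp) at (2.6,0.7) {};
\node[vertex,label=above:$a_{o_1}$] (a1) at (1.6,-0.8) {};
\node[vertex,label=above:$a_{o_2}$] (a2) at (1.6,0.25) {};
\node[vertex,label=above:$a_{o_3}$] (a3) at (1.6,1.15) {};
\draw (-0.6,0) -- (s) -- (a1) -- (t);
\draw (s) -- (sp) -- (a2) -- (tp) -- (t);
\draw (sp) -- (a3) -- (tp);
\node[vertex] (s2) at (4.2,0) {};
\node[vertex] (t2) at (7,0) {};
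\node[vertex,label=above:$P_{\neg\lambda}$] (c) at (5.6,0.8) {};
\node[vertex] (b1) at (4.9,-0.8) {};
\node[vertex,label=above:$b_{o_1}$] (b) at (5.6,-0.8) {};
\node[vertex,label=below right:$P_\lambda$] (b2) at (6.3,-0.8) {};
\draw (t) -- (s2) -- (c) -- (t2) -- (7.6,0);
\draw (s2) -- (b1) -- (b) -- (b2) -- (t2);
\draw[dashed,thick] (a1) to[bend right=30] node[below] {$\delta$} (b);
\end{scope}
\begin{scope}[xshift=11cm]
\draw (-1.9,0.9) -- (1.9,0.9);
\draw (-1.9,-0.9) -- (1.9,-0.9);
\foreach \x in {-1.4,-0.7,0.7,1.4}{
  \draw (\x,0.9) -- (\x,1.45);
  \draw (\x,-0.9) -- (\x,-1.45);
  \node[vertex] at (\x,0.9) {}; \node[hollow] at (\x,1.45) {};
  \node[vertex] at (\x,-0.9) {}; \node[hollow] at (\x,-1.45) {};}
\draw[thick] (0,0.9) -- (0,-0.9);
\node[vertex,label=above:$a_{o_1}$] at (0,0.9) {};
\node[vertex,label=below:$b_{o_1}$] at (0,-0.9) {};
\node[hollow] at (0,0.3) {};
\node[hollow] at (0,-0.3) {};
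\end{scope}
\end{tikzpicture}
\caption{Left: a clause gadget and a variable gadget from the proof of Lemma~\ref{lemma:free-cycle}, where $o_1$ is the only occurrence of the literal $\lambda$ and its negation does not occur.
Right: the part of the graph $H$ from Lemma~\ref{lemma:translation} that represents the dashed pair.
Each inner node of the short path can be a leaf of an induced corona, but not both at once, and neither can lie on the cycle of a corona.}
\label{figure:reduction}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lemma:translation}]
Let $\Gamma = (W,E)$ and $L = 6g+3$.
We obtain a graph $H_0$ from $(W, E \cup \delta)$ by subdividing every edge of $E$ into a \emph{long path} of length $L$ and every edge of $\delta$ into a \emph{short path} of length three.
We obtain $H$ from $H_0$ by attaching one new leaf to every node that lies on a long path and has degree two in $H_0$; see Figure~\ref{figure:reduction}.
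Every node of $W$ lies on a long path.
Thus, in $H$, the nodes of long paths have degree three, the inner nodes of short paths have degree two, and all other nodes are leaves.
The number of nodes is $O(g|W|)$.

The cycles of $H$ are the subdivisions of the cycles of $(W, E \cup \delta)$, so their lengths are multiples of three.
As the elements of $\delta$ are pairwise disjoint, every cycle contains a long path, and the girth is at least $g$.
A chord of a cycle of length $\ell$ would split it into two cycles whose lengths sum to $\ell + 2$, which is not a multiple of three.
Hence, $H$ is chordless and satisfies Condition~\ref{condition:cycle}.
By Theorem~\ref{theorem:characterization}, it remains to show that $H$ has an induced odd corona if and only if $\Gamma$ has a $\delta$-free odd cycle.

Let $K$ be an induced odd corona in $H$, and let $Z$ be its cycle.
The nodes of $Z$ have degree three in $K$.
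Therefore, $Z$ contains no inner node of a short path, and $K$ contains all neighbors in $H$ of the nodes of $Z$.
By the first fact, $Z$ is the subdivision of a cycle $C$ of $\Gamma$, and $C$ is odd because $Z$ is.
Suppose that $C$ contains both nodes of some $d \in \delta$.
By the second fact, both inner nodes of the short path of $d$ belong to $K$.
As they are not on $Z$, they are leaves of $K$.
But they are adjacent in $H$, contradicting that $K$ is induced.
Thus, $C$ is $\delta$-free.

Conversely, let $C$ be a $\delta$-free odd cycle of $\Gamma$, and let $Z$ be its subdivision in $H$.
As $L$ is odd, so is $Z$.
Every node $v$ of $Z$ has degree three and, since $Z$ has no chord, exactly one neighbor $v'$ outside $Z$.
Suppose that $u'$ and $v'$ are equal or adjacent for distinct nodes $u$ and $v$ of $Z$.
Then there is a $uv$-path $P$ of length two or three whose inner nodes are outside $Z$.
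This path contains no leaf of $H$ and thus lies in $H_0$.
Its ends have degree three in $H_0$, so they belong to $W$ and are nodes of $C$.
Any path in $H_0$ between nodes of $W$ is a concatenation of long and short paths.
As $L > 3$, it follows that $P$ is a short path, i.e.~$\{u,v\} \in \delta$, which contradicts $C$ being $\delta$-free.
Hence, the nodes $v'$ are distinct and pairwise non-adjacent, and each has exactly one neighbor on $Z$.
Together with $Z$, they induce an odd corona.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:free-cycle}]
Consider a formula with variables $x_1, \ldots, x_n$ and $m \geq 1$ clauses of three literals each.
After adding an unused variable if necessary, we may assume that $q = m+n$ is odd, so $q \geq 3$.
Let $\Omega$ be the set of the $3m$ occurrences of literals in clauses, and let $l(o)$ denote the literal of $o \in \Omega$.
We define node-disjoint gadgets $\Gamma_1, \ldots, \Gamma_q$, each with two distinguished nodes $s_i$ and $t_i$; see Figure~\ref{figure:reduction}.

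For $i \in \{1, \ldots, m\}$, let $o_1, o_2, o_3$ be the occurrences in the $i$-th clause.
The \emph{clause gadget} $\Gamma_i$ has seven nodes and is the union of the three paths
\begin{equation}
\label{eq:clause-paths}
s_i \, a_{o_1} \, t_i \enspace , \qquad
s_i \, s_i' \, a_{o_2} \, t_i' \, t_i \enspace , \qquad
s_i \, s_i' \, a_{o_3} \, t_i' \, t_i \enspace .
\end{equation}
These are its only $s_i t_i$-paths, and each contains exactly one of the nodes $a_{o_1}, a_{o_2}, a_{o_3}$.

For $k \in \{1, \ldots, n\}$ and $i = m+k$, the \emph{variable gadget} $\Gamma_i$ is the union of two internally disjoint $s_i t_i$-paths $P_{x_k}$ and $P_{\neg x_k}$.
For a literal $\lambda$ with $r$ occurrences, the path $P_\lambda$ has length $2r+2$.
On it, we select a distinct inner node $b_o$ for every $o \in \Omega$ with $l(o) = \lambda$.

The graph $\Gamma$ consists of all gadgets and the $q$ \emph{links} $t_1 s_2, \ldots, t_{q-1} s_q, t_q s_1$.
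It has $13m + 4n$ nodes.
Finally, let
\begin{equation*}
\delta = \bigl\{ \{a_o, b_o\} \mid o \in \Omega \bigr\} \enspace .
\end{equation*}
These pairs are disjoint and are not edges of $\Gamma$.
All nodes of $\Gamma$ have degree two or three, and the nodes $a_o$ and $b_o$ have degree two.
So $(\Gamma,\delta)$ is a chord system.
Its odd cycles are described by the following claim, whose proof is in Appendix~\ref{section:appendix}.

\begin{claim}
\label{claim:odd-cycles}
The odd cycles of $\Gamma$ are exactly the subgraphs that consist of all links and one $s_i t_i$-path of $\Gamma_i$ for every $i \in \{1, \ldots, q\}$.
\end{claim}

Suppose that the formula has a satisfying assignment.
In every clause gadget, choose the path through a node $a_o$ for which $l(o)$ is true.
In every variable gadget, choose the path $P_\lambda$ for which $\lambda$ is false.
By Claim~\ref{claim:odd-cycles}, these paths and the links form an odd cycle.
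If it contained both $a_o$ and $b_o$ for some $o \in \Omega$, then $l(o)$ would be both true and false.
Thus, the cycle is $\delta$-free.

Suppose now that $\Gamma$ has a $\delta$-free odd cycle $C$.
By Claim~\ref{claim:odd-cycles}, it contains exactly one of the paths $P_{x_k}$ and $P_{\neg x_k}$ for every $k$.
We therefore obtain an assignment by declaring a literal $\lambda$ false if and only if $C$ contains $P_\lambda$.
By the same claim, every clause has an occurrence $o$ such that $a_o$ lies on $C$.
As $C$ is $\delta$-free, it does not contain $b_o$, and hence does not contain $P_{l(o)}$.
So $l(o)$ is true, and the clause is satisfied.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

Clique-perfect graphs cannot be recognized in polynomial time unless $\textup{P} = \NP$.
This holds already for complements of chordless graphs, although the forbidden induced subgraphs in that class form two explicit families.
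Thus, a complete list of obstructions does not by itself yield a recognition algorithm here.
For general graphs, we prove hardness only: Definition~\ref{definition:clique-perfect} places the problem in $\Pi_3^p$, and we do not know whether it is in \coNP.
Moreover, the graphs produced by our reduction contain complements of long odd induced cycles and so are not perfect.
The only odd corona whose complement is perfect is that of the triangle.
Determining the complexity of the problem for perfect graphs therefore calls for other obstructions.

\appendix
\section{Additional Proofs}
\label{section:appendix}

\begin{proof}[Proof of Claim~\ref{claim:block}]
Let $B$ be a graph as in the claim.
We use induction on its number of nodes.

Suppose first that $B$ has no cycle of length four, so that all cycle lengths are multiples of three.
Take a depth-first search tree of $B$ and let $c(v) \in \mathbb{Z}_3$ be the depth of $v$ modulo three.
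Every edge outside the tree joins a node $v$ to an ancestor $u$ and closes a cycle with the tree path between them.
Hence, $c(v) - c(u) + 1 = 0$ for such an edge.
In particular, $c$ is a coloring.
Now consider any node $v$, and recall that its degree is at least two.
If $v$ has a child, this child has color $c(v)+1$.
If not, $v$ is joined to an ancestor by an edge outside the tree, and this ancestor has color $c(v)+1$.
If $v$ has a parent, this parent has color $c(v)-1$.
If not, $v$ is the root, which has only one child because $B$ is 2-connected.
So $v$ is joined to a descendant by an edge outside the tree, and this descendant has color $c(v)-1$.
Thus, every node is saturated.

Suppose now that $B$ has a cycle $Z$ of length four.
It is induced, as $B$ is chordless.
If $B = Z$, then $B$ is complete bipartite.
Otherwise, some node $u$ of $Z$ has a neighbor outside $Z$.
Write $Z = u\,a\,w\,b\,u$.
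By an \emph{ear}, we mean a path of length at least two whose ends are distinct nodes of $Z$ and whose inner nodes are outside $Z$.
As $B$ is 2-connected, every node of $Z$ with a neighbor outside $Z$ is an end of an ear.
The ends of an ear are not adjacent, since the edge between them would be a chord of the cycle formed by the ear and the other three edges of $Z$.
In particular, there is an ear $P$ from $u$ to $w$.

If $a$ or $b$ had a neighbor outside $Z$, there would also be an ear $Q$ from $a$ to $b$.
If $P$ and $Q$ shared a node, their union would contain an ear with the adjacent ends $u$ and $a$.
If they were disjoint, they would form, with the edges $wa$ and $bu$, a cycle with the chord $ua$.
Both cases are impossible, so $N(a) = N(b) = \{u,w\}$.

The graph $B - b$ is 2-connected.
Indeed, it has at least four nodes.
For any node $z \neq b$, any two nodes of $B - b - z$ are joined by a path in $B - z$.
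If this path visits $b$, it contains the subpath $u\,b\,w$, which can be replaced by $u\,a\,w$ or by $P$, at least one of which avoids $z$.

Hence, the induction hypothesis applies to $B - b$.
If $B - b$ is complete bipartite, then so is $B$, because $N(b) = N(a)$.
Otherwise, $B - b$ has a coloring in which all nodes are saturated.
Giving $b$ the color of $a$ extends it to such a coloring of $B$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:odd-cycles}]
Every gadget $\Gamma_i$ is bipartite, with $s_i$ and $t_i$ on the same side.
For a clause gadget, the sides are $\{s_i, t_i, a_{o_2}, a_{o_3}\}$ and $\{s_i', t_i', a_{o_1}\}$, by \eqref{eq:clause-paths}.
For a variable gadget, this holds because both of its paths have even length.
Consequently, all cycles and all $s_i t_i$-paths of $\Gamma_i$ are even.
A subgraph as in the claim is therefore a cycle whose length has the parity of $q$, which is odd.

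Conversely, an odd cycle does not lie within one gadget and thus contains a link.
Exactly two edges leave each gadget $\Gamma_i$, namely the links at $s_i$ and at $t_i$, and a cycle contains both or neither of them.
Going around the ring of gadgets, we see that the cycle contains all links.
Its part within $\Gamma_i$ is then a single $s_i t_i$-path.
\end{proof}

\end{document}
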